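\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\STCONN}{\mathit{STCONN}}
\newcommand{\SkewedSipser}{\mathsf{SkewedSipser}}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\NOT}{\mathsf{NOT}}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\E}{\mathbf{E}}

\title{A short proof of the small-depth lower bound\\ for small distance connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen, Oliveira, Servedio,
and Tan that depth-$d$ circuits need size $n^{\Omega(k^{1/d}/d)}$ to decide whether
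two given vertices of an $n$-vertex graph are at distance at most $k$. Their bound
holds for $k\le n^{1/5}$, and ours for $k\le n^{1/4}$.

The original proof uses random projections. We use an ordinary restriction, which
breaks every path but one in each bundle of parallel paths. Every outcome of this
restriction turns the hard function into exactly the next smaller one, so there
is no need to estimate how much of the function survives. The switching lemma for
this restriction follows by computing the expected payoff of a guessing game in
two ways.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the small distance connectivity problem $\STCONN(k)$, we are given the
adjacency matrix of an undirected graph on $n$ vertices, two of which are named
$s$ and $t$, and must decide whether some $s$-to-$t$ path has at most $k$ edges.
Repeated squaring, the method behind Savitch's theorem~\cite{Sav70}, solves the
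problem with unbounded fan-in circuits of polynomial size and depth $O(\log k)$.
Chen, Oliveira, Servedio, and Tan~\cite{COST16} came close to determining how
fast the size must grow when the depth is smaller. The purpose of this paper is
to give a simpler proof of their result.

\subsection{Prior results}

\noindent\textbf{Upper bounds.}
Exhaustive search in depth two finds all pairs of vertices at distance at most
$k^{1/d}$. Doing this $d$ times in succession gives the folklore circuits of depth
$2d$ and size $n^{O(k^{1/d})}$, for $d\le\log k$.

\medskip
\noindent\textbf{Lower bounds.}
Ajtai~\cite{Ajt89} proved that $\STCONN(k)\notin\mathsf{AC}^0$ as soon as $k$ is
unbounded, and Bellantoni, Pitassi, and Urquhart~\cite{BPU92} made his bound
explicit. Beame, Impagliazzo, and Pitassi~\cite{BIP98} and then
Rossman~\cite{Ros14} obtained much stronger bounds for small $k$. Chen et
al.~\cite{COST16} proved the bound $n^{\Omega(k^{1/d}/d)}$ for $k\le n^{1/5}$, and
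deduced the bound $n^{\Omega(k^{1/(5d)}/d)}$ for all $k\le n$. See
Table~\ref{tab:results}.

Later work treats more restricted inputs. Rossman~\cite{Ros24} gave size-depth
tradeoffs for products of sub-permutation matrices when $k$ grows very slowly.
Datta~\cite{Dat26} gave an average-case bound for products of permutations,
against circuits of polynomial size and constant depth. Neither result implies
the theorem of~\cite{COST16}, and we know of no other proof of that theorem.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
 & Size lower bound at depth $d$ & Range of $k$\\ \hline
\cite{BIP98} & $n^{k^{\exp(-O(d))}}$ & $k\le\log n$\\ \hline
\cite{Ros14} & $n^{\Omega((\log k)/d)}$ & $k\le\log\log n$\\ \hline
\cite{COST16} & $n^{\Omega(k^{1/d}/d)}$ & $k\le n^{1/5}$\\
 & $n^{\Omega(k^{1/(5d)}/d)}$ & $k\le n$\\ \hline\hline
\textbf{This paper} & $n^{\Omega(k^{1/d}/d)}$ & $k\le n^{1/4}$\\
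 & $n^{\Omega(k^{1/(4d)}/d)}$ & $k\le n$\\ \hline
\end{tabular}
\caption{Circuit lower bounds for $\STCONN(k)$.}
\label{tab:results}
\end{table}

\subsection{Our results}

We prove both parts of the main theorem of~\cite{COST16}, with $1/4$ in place of
$1/5$ and with an explicit constant. (For $k=1$ the function is a single variable.)

\begin{theorem}\label{thm:main}
Let $n\ge3$, $2\le k\le n$ and $d\ge1$, and put $\kappa=\min\{k,n^{1/4}\}$. Every
depth-$d$ circuit for $\STCONN(k)$ has size at least $n^{\kappa^{1/d}/(144d)}$. In
particular, the size is $n^{\Omega(k^{1/d}/d)}$ for $k\le n^{1/4}$, and
$n^{\Omega(k^{1/(4d)}/d)}$ for all $k\le n$.
\end{theorem}

\subsection{Our approach}

Following~\cite{COST16}, we take the hard instances from a series-parallel graph.
Start with the single edge $\{s,t\}$, and $d$ times over replace every edge by $w$
parallel paths of length $u$. Let $f_d$ be the function that tells whether a
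subgraph of the resulting graph connects $s$ to $t$.

\begin{theorem}\label{thm:sp}
Let $u\ge2$, $w\ge6u^2$ and $d\ge1$. Every depth-$d$ circuit for $f_d$ has size at
least $(w/6u^2)^u$.
\end{theorem}

Theorem~\ref{thm:main} follows by taking $u\approx\kappa^{1/d}$ and
$uw\approx n^{1/d}$. The function $f_d$ is the formula $\SkewedSipser_{u,d}$
of~\cite{COST16} with its bottom layer of $\OR$ gates removed. Hence
Theorem~\ref{thm:sp} also implies their second theorem, the bound $w^{\Omega(u)}$
for that formula when $2\le u\le w^{33/100}$.

\section{Projections, restrictions, and proof outline of Theorem~\ref{thm:sp}}
\label{sec:outline}

\noindent\textbf{The proof of Chen et al.}
Both proofs use the classical plan of simplifying a circuit one layer at a
time~\cite{Ajt83,FSS84,Yao85,Has86}. In~\cite{COST16} each step is a random
projection, a tool from~\cite{RST15}. Each bottom depth-two subformula of the hard
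function survives independently with a small probability. The variables of a
survivor are merged into one new variable, and the other subformulas are set to
zero. The number of survivors is random, so the hard function carries an extra
layer of gates with a tuned fan-in, and each step calls for a Chernoff bound and
a further trimming restriction. The switching lemma is proved by encoding bad
projections, decoding them, and comparing weights.

\subsection{Proof outline of Theorem~\ref{thm:sp}}

We keep exactly one path alive in each bundle, leave a single edge of that path
free, and delete one random edge from every other path.

\begin{itemize}
\item \textbf{The hard function is preserved.} This restriction always turns
$f_\ell$ into $f_{\ell-1}$. No variables are merged and nothing is trimmed.

\item \textbf{The circuit simplifies.} The encoding of~\cite{COST16} fixes some
of the survivors, which would lead outside the support of our distribution. We
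argue differently. A player is shown a graph in which \emph{all} the paths are
broken, and bets on which ones were kept alive. The graph carries no information
about this, so the expected payoff is at most $1$. But whenever a given narrow DNF
fails to switch, it guides the player to an expected payoff of at least
$(w/6u^2)^u$. Failure is therefore rare.
\end{itemize}

\noindent\textbf{Sources of the ideas.}
We owe to~\cite{COST16} the graphs, and the key observation that a term with
fewer than $u$ literals misses some edge of every path. Restrictions that leave
one free variable in a block go back to H{\aa}stad's depth hierarchy
theorem~\cite{Has86}. Scanning for the first surviving term, and locating it
again by filling in values that satisfy it, is Razborov's way of proving switching
lemmas~\cite{Raz95,Bea95}. The idea of filling in \emph{random} values, so that
the search does not depend on the set of free variables, comes from Kelley's
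derandomization of the switching lemma~\cite{Kel21}; see also Lyu~\cite{Lyu22}.
Our contribution is the restriction above, together with a form of this argument
that applies to it. The proofs below rely on no outside results.

\subsection{Preliminaries}

Circuits consist of $\NOT$ gates and unbounded fan-in $\AND$ and $\OR$ gates, and
need not be layered or alternating. Only $\AND$ and $\OR$ gates count toward the
depth. As in~\cite{COST16}, the size counts the input variables as gates.

Given $u\ge2$, call a Boolean function \emph{narrow} if it has a DNF in which
every term has at most $u-1$ literals. Constants and literals are narrow. An $\OR$
of narrow functions is narrow, and so is any restriction of a narrow function.

\section{Lower bounds against $f_d$ yield lower bounds for small distance
connectivity}\label{sec:reduction}

\begin{definition}
Fix $u,w\ge2$. The graph $G_0$ is the single edge $\{s,t\}$. To obtain $G_\ell$
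from $G_{\ell-1}$, replace each edge $e$ by a \emph{bundle} of $w$ paths of length
$u$ that join the endpoints of $e$ and have new, pairwise disjoint interiors. We
call these paths the \emph{strands} of $G_\ell$, and number the edges of each
strand $1,\dots,u$. An \emph{input} $x$ assigns a bit to every edge of $G_\ell$,
and $f_\ell(x)=1$ if and only if the edges set to $1$ connect $s$ to $t$.
\end{definition}

The interior vertices of a strand have degree two. So the simple $s$-to-$t$ paths
of $G_\ell$ are obtained from those of $G_{\ell-1}$ by replacing each edge with a
strand of its bundle. It follows that they all have length $u^\ell$, and that
\begin{equation}\label{eq:rec}
f_\ell(x)=f_{\ell-1}(y),\qquad\text{where $y_e=1$ iff some strand in the bundle of
$e$ is all ones in $x$.}
\end{equation}
For $d\ge1$ the graph $G_d$ is simple, has $(uw)^d$ edges, and has minimum degree
at least two. Hence it has at most $(uw)^d$ vertices.

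\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:sp}]
Let $u=\lfloor\kappa^{1/d}\rfloor$. If $u<144$, the claimed bound is at most $n$.
It then holds because $\STCONN(k)$ depends on each of the $2n-3\ge n$ possible
edges at $s$ or $t$.

Suppose that $u\ge144$, and let $w=\lfloor n^{1/d}/u\rfloor$. Since
$144\le u\le n^{1/(4d)}$,
\[
\frac{w}{6u^2}\;\ge\;\frac{n^{1/d}}{12u^3}\;\ge\;\frac{n^{1/(4d)}}{12}
\;\ge\;n^{1/(8d)}\;\ge\;1.
\]
The graph $G_d$ has at most $n$ vertices, and its simple $s$-to-$t$ paths have
length $u^d\le k$. So a circuit for $\STCONN(k)$ computes $f_d$ once all edges
outside a copy of $G_d$ are set to $0$. By Theorem~\ref{thm:sp}, its size is at
least $n^{u/(8d)}\ge n^{\kappa^{1/d}/(16d)}$.

The last sentence of the theorem follows because $\kappa=k$ for $k\le n^{1/4}$,
and $\kappa\ge k^{1/4}$ for $k\le n$.
\end{proof}

\section{The Random Restriction}\label{sec:restriction}

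Fix $\ell\ge1$. A strand of $G_\ell$ is \emph{broken} in an input if exactly one of
its $u$ edges is set to $0$.

\begin{definition}\label{def:rho}
Make the following choices uniformly and independently.
\begin{itemize}
\item For every strand, choose one of the $u$ ways to break it. Call the
resulting input $z$.
\item From every bundle, choose one of its $w$ strands. Call the resulting set
of strands $R$.
\end{itemize}
The restriction $\rho$ agrees with $z$ on all strands outside $R$. On the strand of
$R$ in the bundle of $e$ it is $(y_e,1,\dots,1)$, where $y_e$ is a free variable.
For an assignment $y$ to the edges of $G_{\ell-1}$, we write $\rho(y)$ for the
resulting input, and $g\uhr\rho$ for the function $y\mapsto g(\rho(y))$.
\end{definition}

\begin{fact}\label{fact:rho}
\textup{(a)} $f_\ell\uhr\rho=f_{\ell-1}$ for every outcome $\rho$.

\textup{(b)} $\Pr[L\subseteq R]\le w^{-|L|}$ for every fixed set $L$ of strands.

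\textup{(c)} Conditioned on $\rho$, the strands of $R$ are broken in $z$ at
independent uniform positions.
\end{fact}

\begin{proof}
Part (a) is immediate from~\eqref{eq:rec}. The probability in (b) is $w^{-|L|}$ if
the strands of $L$ lie in distinct bundles, and $0$ otherwise. Part (c) holds
because specifying $\rho$ is the same as specifying $R$ and the values of $z$
outside $R$.
\end{proof}

\section{Switching Lemma}\label{sec:switching}

\begin{lemma}\label{lem:switch}
Let $w\ge6u^2$, and let $F$ be a narrow function of the edges of $G_\ell$. Then
\[
\Pr\big[\,(\neg F)\uhr\rho\text{ is not narrow}\,\big]\;\le\;(6u^2/w)^u.
\]
\end{lemma}

Fix a DNF for $F$ with at most $u-1$ literals per term, and order its terms. A term
\emph{reads} a strand if it has a literal on an edge of that strand.

\subsection{Canonical certificate}

Fix $\rho$, and fix $y$ with $F(\rho(y))=0$. For $K\subseteq R$, a
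\emph{$K$-completion} is an input in which every strand of $R\setminus K$ is broken
and every other strand has the same values as in $\rho(y)$.

\begin{claim}\label{clm:cert}
If no $K$-completion satisfies $F$, then $F(\rho(y'))=0$ for every $y'$ that agrees
with $y$ on the $|K|$ free variables lying on strands of $K$.
\end{claim}

\begin{proof}
Suppose that $\rho(y')$ satisfies a term $T$. In $\rho(y')$, each strand of
$R\setminus K$ is either broken or all ones. Break each strand of the second kind at
an edge that does not occur in $T$; there is such an edge because $T$ has fewer
than $u$ literals. The result is a $K$-completion that satisfies $T$.
\end{proof}

We build such a set $K$ greedily, starting from $K_0=\emptyset$. As long as some
$K_{i-1}$-completion satisfies $F$, let
\begin{itemize}
\item $T_i$ be the first term that is satisfied by some $K_{i-1}$-completion,
\item $Q_i$ be the set of strands of $R\setminus K_{i-1}$ read by $T_i$, and
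$K_i=K_{i-1}\cup Q_i$.
\end{itemize}
The set $Q_i$ is nonempty, since otherwise $\rho(y)$ would satisfy $T_i$. So the
process ends.

Call $\rho$ \emph{bad} if, for some $y$ with $F(\rho(y))=0$, the final set has at
least $u$ strands. If $\rho$ is not bad, Claim~\ref{clm:cert} gives for each such
$y$ a term with fewer than $u$ literals that accepts $y$ and implies
$(\neg F)\uhr\rho$. In that case $(\neg F)\uhr\rho$ is narrow. It therefore suffices
to bound $\Pr[\rho\text{ is bad}]$.

\subsection{Proof of Lemma~\ref{lem:switch}}

Consider a player who sees $z$ but not $R$, and who has private random coins. The
player keeps an input $x$, initially $z$, and a set $L$ of strands, initially
empty, and repeats the following round.
\begin{quote}
Let $T$ be the first term satisfied by $x$. Select each strand outside $L$ that $T$
reads, independently with probability $1/u$. Add each selected strand to $L$, and
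overwrite $x$ on it with $(b,1,\dots,1)$ for a fresh uniform bit $b$.
\end{quote}
The player stops if $x$ satisfies no term, or after a round that selects nothing
or leaves $|L|\ge u$. The \emph{payoff} $W$ is $w^{|L|}$ if the final set $L$ is
contained in $R$, and $0$ otherwise.

The final set $L$ depends only on $z$ and the coins, so it is independent of $R$.
Fact~\ref{fact:rho}(b) thus gives $\E[W]\le1$. Since $W\ge0$, the next claim yields
$\Pr[\rho\text{ is bad}]\cdot(w/6u^2)^u\le\E[W]\le1$, which proves
Lemma~\ref{lem:switch}.

\begin{claim}\label{clm:payoff}
$\E[W\mid\rho]\ge(w/6u^2)^u$ for every bad $\rho$.
\end{claim}

\begin{proof}
Fix a bad $\rho$ and a $y$ that witnesses this. Let $j$ be the least index with
$|K_j|\ge u$, and put $m=|K_j|=|Q_1|+\dots+|Q_j|$. For each $i\le j$, fix a
$K_{i-1}$-completion $x^{(i)}$ that satisfies $T_i$. The sets $Q_i$ are disjoint
subsets of $R$, and the strands of $Q_i$ are broken in $x^{(i)}$. By
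Fact~\ref{fact:rho}(c), with conditional probability $u^{-m}$ the input $z$ agrees
with $x^{(i)}$ on $Q_i$ for every $i\le j$. Fix such a $z$.

Say that the player is \emph{on track} after round $i$ if $L=K_i$ and $x$ agrees
with $\rho(y)$ on $K_i$. This holds for $i=0$. Suppose that it holds after each of
the rounds $0,\dots,i-1$, where $i\le j$. Outside $K_{i-1}$ the input $x$ still
equals $z$. So $x$ is a $K_{i-1}$-completion, and it satisfies no term before $T_i$.
Moreover, $x$ agrees with $x^{(i)}$ on every strand that $T_i$ reads: on $Q_i$ by
the choice of $z$, and on the others because both inputs equal $\rho(y)$ there. So
$x$ satisfies $T_i$. The earlier rounds each selected something and
$|K_{i-1}|<u$, so round $i$ is played, and it uses the term $T_i$.

This term reads at most $u-1$ strands. Hence the player selects exactly $Q_i$, and
draws the bits prescribed by $y$, with probability at least
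\[
\Big(\frac1{2u}\Big)^{|Q_i|}\Big(1-\frac1u\Big)^{u-1}
\;\ge\;\frac13\Big(\frac1{2u}\Big)^{|Q_i|}\;\ge\;(6u)^{-|Q_i|}.
\]
The player thus stays on track through round $j$ with probability at least
$(6u)^{-m}$, and then stops with $L=K_j\subseteq R$. As $m\ge u$ and $w\ge6u^2$,
\[
\E[W\mid\rho]\;\ge\;u^{-m}\,(6u)^{-m}\,w^m\;\ge\;(w/6u^2)^u.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:sp}}\label{sec:final}

Suppose that a depth-$d$ circuit of size less than $(w/6u^2)^u$ computes $f_d$. Use
De Morgan's law to write each $\AND$ gate as an $\OR$ gate with negations. The depth
is unchanged, and there are fewer than $(w/6u^2)^u$ $\OR$ gates. The \emph{height}
of a gate is the largest number of $\OR$ gates on a path ending at that gate,
the gate itself included. We prove the following for $h=0,\dots,d-1$.
\begin{quote}
Some restriction of the circuit computes $f_{d-h}$, and under it every gate of
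height at most $h$ is narrow and has a narrow negation.
\end{quote}

For $h=0$ the gates in question are literals or constants. Assume the statement
for some $h<d-1$. Each $\OR$ gate of height $h+1$ is then an $\OR$ of narrow
functions, and so is narrow. By Lemma~\ref{lem:switch} with $\ell=d-h$ and a union
bound, some outcome $\rho$ makes the negations of all these gates narrow at once.
Functions that were narrow stay narrow, and $\NOT$ gates only exchange a function
with its negation. By Fact~\ref{fact:rho}(a), the circuit now computes
$f_{d-h-1}$. This completes the induction.

For $h=d-1$ the circuit computes $f_1$, and all its $\OR$ gates, including those of
height $d$, are narrow. So $f_1$ or $\neg f_1$ is narrow. Both are satisfiable, so
some assignment to fewer than $u$ edges of $G_1$ forces the value of $f_1$. But
$G_1$ is a single bundle, and fewer than $u$ edges can neither fill one strand nor
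cut all $w\ge u$ strands. This contradiction proves Theorem~\ref{thm:sp}.\qed

\begin{remark}
The exponent $1/4$ in Theorem~\ref{thm:main} can be replaced by $1/3-\varepsilon$
for any fixed $0<\varepsilon<1/3$, at the cost of a constant depending on
$\varepsilon$. The calculation of Section~\ref{sec:reduction} then gives
$w/6u^2\ge n^{3\varepsilon/d}/12$, which is at least $n^{\varepsilon/d}$ once
$u^{6\varepsilon}\ge12$. Smaller values of $u$ are again covered by the trivial
bound $n$.
\end{remark}

\end{document}
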